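\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On the number of components of minimisers of\\ Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Let $\omega_{m,k}$ be the largest number of components of a set which minimises the $k$th Dirichlet eigenvalue among sets of given measure in $\R^m$. Van den Berg and Iversen proved that $\omega_{m,k}\le7$ for $k\le m+1$. We obtain the optimal bound $\omega_{m,k}\le2$ for all but finitely many of these pairs $(m,k)$, and $\omega_{m,k}\le3$ for all of them. In particular the optimal bound holds if $m\le19$ and if $m$ is large. The proof rests on strict subadditivity inequalities for the optimal values, obtained by gluing three sets in a cycle. For unrestricted $k$ we replace the known bound by a power of its logarithm, plus a fraction of it which is exponentially small in $m$.
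\end{abstract}

\noindent Mathematics Subject Classification (2020): 49Q10; 35P15; 49R05.\\
\textbf{Keywords}: Dirichlet eigenvalues, shape optimisation, connectedness.

\section{Introduction}\label{sec1}

For an open set $\Omega\subset\R^m$, $m\ge2$, of finite Lebesgue measure $|\Omega|$, we write $\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots$ for the eigenvalues of the Dirichlet Laplacian. We are concerned with the topology of the minimisers of
\begin{equation}\label{P}
\lambda_k^*=\inf\{\lambda_k(\Omega):|\Omega|\le1\}.
\end{equation}
The infimum is attained by a ball if $k=1$ (Faber--Krahn), and by two disjoint equal balls if $k=2$ (Krahn--Szeg\H{o}); see \cite{H}. Its value does not change if quasi-open sets are admitted. In that class Bucur \cite{B} and Mazzoleni and Pratelli \cite{MP} proved that there is a bounded minimiser for every $k$. For regularity results see \cite{BMPV,KL}.

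Let $\omega_{m,k}$ be the largest $n$ such that some minimiser of \eqref{P} is the union of $n$ disjoint quasi-open sets of positive measure. An open minimiser thus has at most $\omega_{m,k}$ connected components. Wolf and Keller \cite{WK} showed that the components of a minimiser are themselves minimisers, and that $\omega_{2,3}=\omega_{3,3}=1$. Let $B_m$ be the unit ball, and put
\[
\beta_{m,k}=(\lambda_k(B_m)/\lambda_1(B_m))^{m/2}.
\]
Van den Berg and Iversen \cite{BI} proved that a bounded open minimiser has at most $k$ components, and at most $\lfloor\beta_{m,k}\rfloor-1$ components if $k>\lfloor\beta_{m,k}\rfloor$. For $2\le k\le m+1$ the number $b_m=\beta_{m,k}$ does not depend on $k$, and
\begin{equation}\label{bm}
b_m<5\ \ (m\le19),\qquad b_m<7\ \ (m\le548),\qquad b_m<e^2\ \ (m\ge2).
\end{equation}
The first two inequalities are the evaluations of Bessel zeros behind Theorem 1 in \cite{BI}. The third follows from $\lambda_2/\lambda_1\le1+4/m$ \cite{T}. This gives their bound of $7$ components for $k\le m+1$. Under a perimeter constraint minimisers have since been shown to be connected \cite{DV}, but we know of no improvement of the bounds of \cite{BI} for \eqref{P}. Our main result is the following.

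\begin{theorem}\label{th1}
There are absolute constants $m_0$ and $k_0$ such that for all $m\ge2$ and $k\le m+1$,
\begin{enumerate}
\item[i.] $\omega_{m,k}\le3$.
\item[ii.] $\omega_{m,k}\le2$ if $m\le19$, or if $m\ge m_0$, or if $(k-3)(k-4)<2m$.
\item[iii.] $\omega_{m,k}=1$ if $k\ge k_0$.
\end{enumerate}
\end{theorem}

Since $\omega_{m,2}=2$, we have $\max_{k\le m+1}\omega_{m,k}=2$ for $m\le19$ and for $m\ge m_0$. We have not been able to exclude a third component for the finitely many pairs with $m\ge20$, $(k-3)(k-4)\ge2m$ and $k<k_0$. The constants given by the proof are computable but very large.

The bounds in \cite{BI} come from a comparison with one ball. To go below them we modify the supposed minimiser itself. Let
\[
a_k=(\lambda_k^*/\lambda_1^*)^{m/2}=\inf\{|\Omega|/|B_m|:\lambda_k(\Omega)\le\lambda_1(B_m)\}.
\]
This sequence is non-decreasing, with $a_1=1$, $a_2=2$ and $a_k\le\beta_{m,k}$. Disjoint unions show that it is subadditive, and a disconnected minimiser gives a case of equality \cite{WK,CE}. The main step towards Theorem \ref{th1} is the exclusion of two kinds of equality.

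\begin{theorem}\label{th2}
Let $m\ge2$.
\begin{enumerate}
\item[i.] If $1\le j\le m-1$ then $a_{j+2}<a_j+2$.
\item[ii.] If $k_1,k_2,k_3$ are positive integers with $k_i(k_i+1)<2m$ for each $i$, then
\[
a_{k_1+k_2+k_3}<a_{k_1}+a_{k_2}+a_{k_3}.
\]
\end{enumerate}
\end{theorem}

The simplest case of either part is $a_3<3$, contrary to what is suggested for $m\ge4$ in Open Problem 8 of \cite{H}. The mechanism is as follows. Suppose that two sets touch, and that eigenfunctions on them have inward slopes $l_1,l_2$ at the point of contact. A window of radius $r$ costs measure $o(r^m)$, and lowers the energy by a multiple of $r^m(l_1+l_2)^2$. This form is degenerate, but for three mutually touching sets the form $\sum_{i<j}(l_i+l_j)^2$ is positive definite. The difficulty is that the sets are unknown, may be irregular, and may have multiple eigenvalues, so that the two contacts of one set act on different eigenfunctions. We overcome this with the Borsuk--Ulam theorem in part i, and by constructing a minimiser with a rotational symmetry in part ii. A triangle of three joined balls has recently been used by Ji \cite{J} for a Neumann eigenvalue.

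Our last result concerns all $k$.

\begin{theorem}\label{th3}
There is an absolute constant $C$, and for each $\epsilon\in(0,1]$ there is $c=c(\epsilon)>0$, such that for all $m\ge2$ and $k\ge1$,
\[
\omega_{m,k}\le C(1+\log\beta_{m,k})^{1+\epsilon}+2e^{-cm}\beta_{m,k}.
\]
\end{theorem}

For example, let $k=\binom{m+l-1}{l}$ with $l$ fixed and $m$ large. The bound in \cite{BI} is then about $e^{2l}$, whereas Theorem \ref{th3} gives $O(l^{1+\epsilon})$. We do not know whether the last term can be dropped. That would imply that $\inf_ka_k/k$ is not attained, a statement which would also follow from the strict form of P\'olya's conjecture.

Section \ref{sec2} contains the proof of Theorem \ref{th2}. We combine it with two lower bounds for $a_k$ in Section \ref{sec3} to obtain Theorem \ref{th1}, and prove Theorem \ref{th3} in Section \ref{sec4}. A lemma on subsolutions in a half-space is left to the Appendix.

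\section{Proof of Theorem \ref{th2}}\label{sec2}

We write $\lambda=\lambda_1(B_m)$, $\mu(A)=|A|/|B_m|$, $B(x;r)=x+rB_m$, and $\|\cdot\|$ for the norm of $L^2(\R^m)$. Suprema are essential suprema. For real $u,v\in H^1(\R^m)$ let
\[
q(u,v)=\int(\nabla u\cdot\nabla v-\lambda uv),\qquad q(u)=q(u,u).
\]
For a measurable set $A$ let $H(A)$ be the space of functions in $H^1(\R^m)$ which vanish almost everywhere outside $A$. If $\epsilon>-1$, and $q(u)\le\epsilon\lambda\|u\|^2$ on a $k$-dimensional subspace of $H(A)$, then
\begin{equation}\label{test}
a_k\le(1+\epsilon)^{m/2}\mu(A).
\end{equation}
Indeed, quasi-continuous representatives of a basis vanish outside an open set $O$ whose measure is arbitrarily close to $|A|$. They belong to $H^1_0(O)$, and \eqref{test} follows by the min-max principle and scaling.

We call a bounded measurable set $\Omega$ \emph{optimal} for $k$ if $\mu(\Omega)=a_k$ and $q\le0$ on a $k$-dimensional subspace $X$ of $H(\Omega)$. Optimal sets exist by \cite{B,MP}. The Dirichlet form on $H(\Omega)$ has discrete spectrum. Let $E_-$ be the span of its eigenfunctions with eigenvalue less than $\lambda$. By \eqref{test}, $\dim E_-<k$. The space $X\cap E_-^\perp$ has dimension at least $k-\dim E_-$, and lies in the eigenspace of $\lambda$. We let $E_0$ be any subspace of this eigenspace of dimension $k-\dim E_-$, and note that it may be chosen inside $X$. For $u\in E_0$, $v\in H(\Omega)$ and bounded Lipschitz $\eta$,
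\begin{equation}\label{ims}
q(u,v)=0,\qquad q(\eta u)=\int|\nabla\eta|^2u^2.
\end{equation}

Let $u$ be an eigenfunction with eigenvalue at most $\lambda$. Testing its equation with $\zeta\min\{u^\pm/\epsilon,1\}$, where $0\le\zeta\in C_c^\infty(\R^m)$, and letting $\epsilon\to0$, we see that $-\Delta u^\pm\le\lambda u^\pm$ in all of $\R^m$. Every $0\le f\in H^1(\R^m)$ with $-\Delta f\le\lambda f$ satisfies the mean value inequality
\begin{equation}\label{mean}
\sup_{B(x;r/2)}f\le Cr^{-m}\int_{B(x;r)}f,\qquad 0<r\le1.
\end{equation}
In particular $u$ is bounded. In this section constants may depend on $m$ and on the optimal sets involved.

Our first lemma shows that only $E_0$ matters in a local perturbation.

\begin{lemma}\label{local}
Let $\Omega$ be optimal for $k$, let $Z$ be a finite set, and let $Z_\rho$ denote its $\rho$-neighbourhood. There are $\rho,C>0$ with the following property. Suppose that $A$ coincides with $\Omega$ outside $Z_\rho$, that $0\le\epsilon\le1$, and that $T:E_0\to H(A)$ is a linear map with
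\[
Tu=u\ \text{outside }Z_\rho,\qquad\|Tu-u\|\le\rho\|u\|,\qquad q(Tu)\le\epsilon\|u\|^2.
\]
Then $|\Omega|\le|A|+C\epsilon$.
\end{lemma}

\begin{proof}
Points have zero capacity, and the elements of $E_-$ are bounded. Hence there is a bounded Lipschitz function $\chi$, vanishing near $Z$, such that $q(\chi f)<0$ for all non-zero $f\in E_-$. Then $\chi E_-\cap E_0=\{0\}$, and for some $c>0$ we have $\|\chi f+u\|\ge2c\|u\|$ whenever $f\in E_-$ and $u\in E_0$. Choose $\rho\le c$ such that $\chi=0$ on $Z_\rho$. Then $\|\chi f+Tu\|\ge c\|u\|$, and $q(\chi f,Tu)=q(\chi f,u)=0$ by \eqref{ims}. So $\chi E_-+TE_0$ is a $k$-dimensional subspace of $H(A)$ on which $q\le\epsilon c^{-2}\|\cdot\|^2$. Now apply \eqref{test}.
\end{proof}

Let $K$ be the compact set of points $x$ such that $|\Omega\cap B(x;r)|>0$ for all $r>0$. Let $w$ be the sum of the absolute values of the elements of an orthonormal basis of $E_0$, and put
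\[
M(x,r)=r^{-1}\sup_{B(x;r)}w.
\]
By \eqref{mean},
\begin{equation}\label{decay}
M(x,r/2)\le Cr^{-m}|\Omega\cap B(x;r)|\,M(x,r),\qquad0<r\le1.
\end{equation}
The next lemma is a non-degeneracy statement of the type introduced by Alt and Caffarelli \cite{AC}.

\begin{lemma}\label{nondeg}
If $\Omega$ is optimal and $p\in K$ then $\liminf_{r\to0}M(p,r)>0$. In particular $K$ is the support of $w$.
\end{lemma}

\begin{proof}
Let $\eta$ be equal to $0$ on $B(x;r)$ and to $1$ outside $B(x;2r)$, with $0\le\eta\le1$ and $|\nabla\eta|\le1/r$. By \eqref{ims}, $q(\eta u)\le Cr^mM(x,2r)^2\|u\|^2$ on $E_0$. We apply Lemma \ref{local} with $Z=\{p\}$, $Tu=\eta u$ and $A=\Omega\setminus B(x;r)$, and then use \eqref{decay}. This gives $r_0>0$ such that
\begin{equation}\label{iter}
|\Omega\cap B(x;r)|\le Cr^mM(x,2r)^2,\qquad M(x,r/2)\le C_1M(x,2r)^3,
\end{equation}
whenever $|x-p|\le r_0$, $r\le r_0$ and $M(x,2r)\le1$.

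Suppose that the lower limit is zero. Then there is $r\le r_0$ such that for all $x\in B(p;r)$,
\[
M(x,2r)\le\tfrac32M(p,3r)\le\min\{1,(2C_1)^{-1/2}\}.
\]
Iteration of \eqref{iter} gives $M(x,2r4^{-n})\le2^{-n}$ for all $n$. By the first inequality in \eqref{iter}, no point of $B(p;r)$ is a density point of $\Omega$. Hence $p\notin K$.
\end{proof}

We next show that the trace of an eigenfunction on a unit sphere is controlled by the measure of the overlap, whatever the regularity of $\Omega$.

\begin{lemma}\label{trace}
If $\Omega$ is optimal then there is $C$ such that for every ball $B$ of radius $1$ and every $u\in E_-\oplus E_0$,
\[
\int_{\partial B}|u|\le C|\Omega\cap B|\,\|u\|.
\]
\end{lemma}

\begin{proof}
It suffices to consider the elements $u$ of an orthonormal basis of eigenfunctions. Put $f=|u|$, $B=B(a;1)$, $\tau=\int_{\partial B}f$ and $\epsilon=|\Omega\cap B|$. Both $f$ and $\nabla f$ vanish almost everywhere outside $\Omega$, and so
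\begin{equation}\label{tr1}
\tau=\int_B\operatorname{div}((x-a)f)\le C\epsilon+\epsilon^{1/2}\Big(\int_B|\nabla f|^2\Big)^{1/2}.
\end{equation}
We may assume that $\epsilon>0$, so that $\Omega\subset B(a;R)$ with $R=2+\operatorname{diam}\Omega$. Let $L=\lambda\sup f$. Let $h$ be the continuous function of $s=|x-a|$ which vanishes for $s\le1$, is constant for $s\ge R$, and has $h'(s)=L(R^ms^{1-m}-s)/m$ in between. Then $h\ge0$, and $-\Delta h=L$ for $1<s<R$. The function $g=(f-h)^+$ lies in $H(\Omega)$ and equals $f$ on $B$. Since $-\Delta f\le\lambda f$,
\begin{align*}
\int_B|\nabla f|^2\le\int|\nabla g|^2&=\int\nabla f\cdot\nabla g-\int\nabla h\cdot\nabla g\\
&\le\lambda\int fg-L\int_{\R^m\setminus B}g+h'(1)\tau\\
&\le\lambda\int_Bf^2+h'(1)\tau\le C(\epsilon+\tau).
\end{align*}
Inserting this in \eqref{tr1} gives $\tau\le C\epsilon$.
\end{proof}

To open a window we fix a non-zero radial function $0\le\psi\in C_c^\infty(B_m)$. After multiplying it by a positive constant we may assume that
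\[
\int|\nabla\psi|^2=\int_{\{x_m=0\}}\psi=:\kappa>0.
\]
Put $\psi_{p,r}(x)=r\psi((x-p)/r)$. Then $q(\psi_{p,r})\le\kappa r^m$.

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $\Omega$ be optimal for $j$, and let $u_1,\dots,u_j$ be a basis of $E=E_-\oplus E_0$. We may assume that the origin is a density point of $\Omega$, and that $\Omega\subset B(0;R)$. Let $\phi_a$ be the positive normalised first eigenfunction of $B(a;1)$, extended by zero, and let $\sigma>0$ be its inward normal derivative. By Green's formula,
\begin{equation}\label{green}
q(v,\phi_a)=-\sigma\int_{\partial B(a;1)}v,\qquad v\in H^1(\R^m).
\end{equation}

We first place two tangent balls so that they overlap $\Omega$ slightly and interact with $E$ in the same way. For $e\in S^{m-1}$ and $0\le t\le R+2$ put $p=(t,0,\dots,0)$, $B_\pm=B(p\pm e;1)$, $\phi_\pm=\phi_{p\pm e}$, and
\[
\Theta(e,t)=|\Omega\cap(B_+\cup B_-)|,\qquad G(e,t)=\big(q(u_i,\phi_+-\phi_-)\big)_{i=1}^j\in\R^j.
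\]
Both maps are continuous, $\Theta$ is even in $e$, and $G$ is odd in $e$. Moreover $\Theta(e,0)>0$ and $\Theta(e,R+2)=0$. Let $0<\epsilon<\min_e\Theta(e,0)$, and identify $(e,t)$ with $(1+t)e\in\R^m$. Then $\overline{B_m}\cup\{\Theta>\epsilon\}$ is a bounded symmetric open neighbourhood of the origin, and $\Theta=\epsilon$ on its boundary. Since $j<m$, the Borsuk--Ulam theorem gives a zero of $G$ on this boundary. Thus there is $(e,t)$ with
\begin{equation}\label{balance}
\Theta(e,t)=\epsilon,\qquad q(u,\phi_+)=q(u,\phi_-)\quad\text{for all }u\in E.
\end{equation}

Let $\epsilon\to0$ along a sequence for which $(e,t)$ converges, and let $p_0$ be the limit of $p$. The two limiting balls are tangent at $p_0$ and meet $\Omega$ in a null set. Hence $|\Omega\cap B(p_0;r)|\le Cr^{m+1}$, and \eqref{decay} gives $M(p_0,2^{-n})\to0$. By Lemma \ref{nondeg}, $p_0\notin K$. Define $r$ by $r^{m+1/2}=\epsilon$. For small $\epsilon$ the ball $B(p;r)$ is then disjoint from $K$, so that $q(u,\psi_{p,r})=0$ on $E$.

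For $u\in E$ and $c_\pm\in\R$ put $c=c_++c_-$ and
\[
f=u+c_+\phi_++c_-\phi_-+\sigma c\,\psi_{p,r}.
\]
Since $|\int u\phi_\pm|\le C\epsilon\|u\|$ and $\|\psi_{p,r}\|\to0$, we have $\|f\|^2\ge\frac12(\|u\|^2+c_+^2+c_-^2)$ for small $\epsilon$. So these functions form a space of dimension $j+2$. By \eqref{green} and symmetry,
\[
q(\phi_+,\psi_{p,r})=q(\phi_-,\psi_{p,r})=-\sigma\kappa r^m(1+o(1)).
\]
Also $q(u)\le0$ and $q(c_+\phi_++c_-\phi_-)=0$. Using \eqref{balance}, \eqref{green} and Lemma \ref{trace} we obtain for small $\epsilon$ that
\begin{align*}
q(f)&\le2c\,q(u,\phi_+)-\tfrac12\sigma^2\kappa r^mc^2\le C\epsilon|c|\,\|u\|-\tfrac12\sigma^2\kappa r^mc^2\\
&\le C\epsilon^2r^{-m}\|f\|^2.
\end{align*}
All the functions $f$ vanish outside $\Omega\cup B_+\cup B_-\cup B(p;r)$, a set of measure at most $|\Omega|+2|B_m|-\epsilon+Cr^{m+1}$. As $\epsilon^2r^{-m}=r^{m+1}=o(\epsilon)$, \eqref{test} gives
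\[
a_{j+2}\le a_j+2-\epsilon/|B_m|+o(\epsilon)<a_j+2.\qedhere
\]
\end{proof}

For part ii we write $x=(z,y)\in\R^2\times\R^{m-2}$. Bisection by a hyperplane followed by reflection is the method of Lopes \cite{Lo} and Mari\c{s} \cite{M}. In place of the regularity needed there we use a stretching of the angular variable.

\begin{lemma}\label{sym}
If $k(k+1)<2m$ then there are an optimal set for $k$ and a choice of $E_0$ such that $K$ and all elements of $E_0$ are invariant under rotations of $z$.
\end{lemma}

\begin{proof}
Start with any optimal set $\Omega$ and a space $X$ as in its definition. Fix $\epsilon>0$, so that $q-\epsilon\|\cdot\|^2$ is negative definite on $X$. For a unit vector $\xi=(e,t)\in\R^m\times\R$ let
\[
H_\xi=\{x:x\cdot e>t\},\qquad q_\xi(u)=\int_{H_\xi}\big(|\nabla u|^2-(\lambda+\epsilon)u^2\big),\quad u\in X.
\]
Send $\xi$ to the pair consisting of $|\Omega\cap H_\xi|-|\Omega\cap H_{-\xi}|$ and the class of the quadratic form $q_\xi-q_{-\xi}$ modulo multiples of $\|\cdot\|^2$. This is a continuous odd map into a space of dimension $k(k+1)/2\le m-1$. By the Borsuk--Ulam theorem it has a zero, even if $e$ is required to be orthogonal to a given vector. At a zero the hyperplane $\partial H_\xi$ bisects $\Omega$. Replacing $\xi$ by $-\xi$ if necessary, we have $q_\xi\le q_{-\xi}$, so that $q_\xi$ is negative definite. In particular restriction to $H_\xi$ is injective on $X$. Reflect $\Omega\cap H_\xi$ and these restrictions evenly in $\partial H_\xi$. We get a set with the measure of $\Omega$ and at most twice its diameter, carrying a $k$-dimensional space on which $q-\epsilon\|\cdot\|^2$ is again negative definite.

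Repeat this with a hyperplane perpendicular to the first. After a rigid motion the resulting functions are even in $x_1$ and in $x_2$, and are supported in a ball independent of $\epsilon$. Along a sequence $\epsilon\to0$, orthonormal bases of these spaces converge weakly in $H^1$, in $L^2$, and almost everywhere. The limits span a $k$-dimensional space $X'$ on which $q\le0$, and whose elements satisfy $u(-z,y)=u(z,y)$. By Fatou's lemma $X'\subset H(A)$ for a bounded set $A$ with $\mu(A)\le a_k$, which we may take to have the same symmetry.

Let $(\rho,\theta)$ be polar coordinates for $z$. Every $u\in X'$ has period $\pi$ in $\theta$, so that $\tilde u(\rho,\theta,y)=u(\rho,\theta/2,y)$ is well defined. It lies in $H^1(\R^m)$, because the axis $\{z=0\}$ has codimension two and is removable. We have
\begin{equation}\label{unfold}
\|\tilde u\|=\|u\|,\qquad q(\tilde u)=q(u)-\frac34\int\rho^{-2}(\partial_\theta u)^2\le0.
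\end{equation}
The set $\tilde A$ obtained from $A$ in the same way has measure $|A|$, and is therefore optimal by \eqref{test}. Choose its space $E_0$ inside $\{\tilde u:u\in X'\}$. Since $q=0$ on $E_0$, \eqref{unfold} shows that the elements of $E_0$ do not depend on $\theta$. The invariance of $K$ follows from Lemma \ref{nondeg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
Let $\Omega_i$, $K_i$ and $E_0^i$ be given by Lemma \ref{sym} for the index $k_i$. The maximum of $|z|$ on $K_i$ is positive, and is attained on a circle $\Gamma_i\subset K_i$ in a plane $y=\text{const}$. Translate the three sets so that the circles lie in the plane $y=0$ and touch each other externally, at points $p_{12},p_{13},p_{23}$. Up to a null set $\Omega_i$ lies in the cylinder over the disc bounded by $\Gamma_i$. These cylinders meet only along affine subspaces of codimension two. Hence for $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$ the space $H(\Omega)$ is the orthogonal sum of the $H(\Omega_i)$. Suppose that the assertion is false. Then $\Omega$ is optimal for $k_1+k_2+k_3$, and we may take $E_0=E_0^1\oplus E_0^2\oplus E_0^3$.

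Let $p\in\Gamma_i$, and let $n$ be the inward unit normal of the $i$th cylinder at $p$. We apply Lemma \ref{blow} of the Appendix to the positive and negative parts of $u\in E_0^i$. This gives a linear functional $\ell_i$ on $E_0^i$ such that, as $r\to0$,
\begin{equation}\label{slope}
r^{-1}u(p+rx)\to\ell_i(u)(x\cdot n)^+
\end{equation}
in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$. By the rotational invariance, $\ell_i$ \emph{does not depend on} $p\in\Gamma_i$. If $\ell_i$ were zero, \eqref{slope} and \eqref{mean} would contradict Lemma \ref{nondeg}. So $\ell_i\ne0$, and \eqref{slope} yields
\begin{equation}\label{half}
|\Omega_i\cap B(p;r)|=\tfrac12|B_m|r^m+o(r^m),\qquad q(u,\psi_{p,r})=-\kappa r^m\ell_i(u)+o(r^m)\|u\|.
\end{equation}

Fix $p\in\Gamma_1\setminus\{p_{12},p_{13}\}$ and $\delta>0$. Let $\eta$ be the cut-off function from the proof of Lemma \ref{nondeg} for the ball $B(p;\delta r)$. For $u=u_1+u_2+u_3$ with $u_i\in E_0^i$ put $l_i=\ell_i(u_i)$, and define
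\[
Tu=\eta u+\sum_{i<j}(l_i+l_j)\psi_{p_{ij},r},\qquad A=(\Omega\setminus B(p;\delta r))\cup\bigcup_{i<j}B(p_{ij};r).
\]
For small $r$ the four modifications have disjoint supports. By \eqref{ims}, \eqref{slope} and \eqref{half},
\[
q(Tu)\le r^m\Big(C_0\delta^ml_1^2-\kappa\sum_{i<j}(l_i+l_j)^2\Big)+o(r^m)\|u\|^2,
\]
where $C_0$ depends only on $m$. Now
\[
\sum_{i<j}(l_i+l_j)^2=l_1^2+l_2^2+l_3^2+(l_1+l_2+l_3)^2\ge l_1^2.
\]
If we fix $\delta$ with $C_0\delta^m\le\kappa$, then Lemma \ref{local} gives $|\Omega|\le|A|+o(r^m)$. On the other hand $|A|=|\Omega|-\frac12|B_m|\delta^mr^m+o(r^m)$ by \eqref{half}. This is a contradiction for small $r$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec3}

We begin with the observation of Wolf and Keller \cite{WK}.

\begin{lemma}\label{split}
If $\omega_{m,k}\ge n$ then there are positive integers $k_1\ge\dots\ge k_n$ with sum $k$ such that for every non-empty $I\subset\{1,\dots,n\}$,
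\[
a_{k_I}=\sum_{i\in I}a_{k_i},\qquad\text{where }k_I=\sum_{i\in I}k_i.
\]
\end{lemma}

\begin{proof}
Merging pieces if necessary, write a minimiser as a disjoint union of $n$ quasi-open sets $G_i$ of positive measure, and scale it so that its $k$th eigenvalue is $\lambda$. Its spectrum is the union of the spectra of the $G_i$. Let $k_i$ of its first $k$ eigenvalues come from $G_i$. With $a_0=0$ we have $a_k=\sum\mu(G_i)\ge\sum a_{k_i}\ge a_k$. Hence $a_{k_i}=\mu(G_i)>0$ and $k_i\ge1$. Finally $a_k\le a_{k_I}+\sum_{i\notin I}a_{k_i}\le\sum_i a_{k_i}=a_k$.
\end{proof}

Let $j_{\nu,n}$ be the $n$th positive zero of the Bessel function $J_\nu$. For $\nu\ge0$ the increasing function $j_{\nu,1}$ is concave \cite{E}, and its square is convex \cite{EL}. From now on $\nu=m/2-1$, and for $s\ge0$,
\[
\Lambda(s)=j_{\nu+s,1}^2,\qquad V(s)=(\Lambda(s)/\Lambda(0))^{m/2},\qquad N(s)=(1+m/s)^s(1+s/m)^m,
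\]
with $N(0)=1$. Then $V(0)=1$, $V(1)=b_m$, and $\log V$ is concave.

\begin{lemma}\label{heat}
If $k\ge N(s)$ then $a_k\ge V(s)$. If $i\ge0$ is an integer and $k\le\binom{m+i-1}{i}$ then $a_k\le V(i)$.
\end{lemma}

\begin{proof}
The eigenvalues of $B_m$ are the numbers $j_{\nu+l,n+1}^2$, $l,n\ge0$, each repeated $d_l$ times, where $d_l$ is the dimension of the space of spherical harmonics of degree $l$. We have $d_i+d_{i-2}+\cdots=\binom{m+i-1}{i}$. Taking $n=0$ gives the second assertion.

For the first we may assume that $s>0$. The identity $J_\alpha(x)+J_{\alpha+2}(x)=2(\alpha+1)J_{\alpha+1}(x)/x$ shows that $J_{\alpha+2}$ changes sign between consecutive positive zeros of $J_\alpha$. Hence $j_{\alpha,n+1}\ge j_{\alpha+2,n}$, and $j_{\nu+l,n+1}^2\ge\Lambda(l+2n)$. Let $\Omega$ be open with $|\Omega|=|B_m|$. Luttinger's inequality \cite{Lu,BLL} states that $\sum_ie^{-t\lambda_i(\Omega)}\le\sum_ie^{-t\lambda_i(B_m)}$ for $t>0$. Choose $t$ such that $x=e^{-t\Lambda'(s)}$ equals $s/(m+s)$. By the convexity of $\Lambda$,
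\[
ke^{-t\lambda_k(\Omega)}\le\sum_{i=0}^\infty\binom{m+i-1}{i}e^{-t\Lambda(i)}\le e^{-t\Lambda(s)}x^{-s}(1-x)^{-m}=e^{-t\Lambda(s)}N(s).
\]
So $k\ge N(s)$ implies that $\lambda_k(\Omega)\ge\Lambda(s)$.
\end{proof}

We also need a lower bound which is uniform in the dimension. Its proof adapts the Gaussian rounding of spectral embeddings used for higher-order Cheeger inequalities \cite{LRTV,LOT}.

\begin{lemma}\label{gauss}
For each $\gamma<2$ there is $k(\gamma)$ such that $a_k\ge e^\gamma$ for all $k\ge k(\gamma)$ and all $m\ge2$.
\end{lemma}

\begin{proof}
Let $\Omega$ be open with $\lambda_k(\Omega)\le\lambda$, and let $a=\mu(\Omega)<\infty$. By the Faber--Krahn inequality $\lambda_1(\Omega)\ge\lambda a^{-2/m}\ge\lambda_0:=\lambda(1-\frac2m\log a)$. So $Q(f)=\int(|\nabla f|^2-\lambda_0f^2)$ is non-negative on $H_0^1(\Omega)$. Let $U=k^{-1/2}(u_1,\dots,u_k)$ be formed from the first $k$ orthonormal eigenfunctions, and let $F=U/|U|$ where $U\ne0$. Then
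\begin{equation}\label{polar}
Q(|U|)+\int|U|^2|\nabla F|^2\le\lambda-\lambda_0.
\end{equation}
Fix a non-zero $\zeta\in C_c^\infty(0,1)$, and let $Y$ be a standard normal variable. For large $t$ put $h(s)=c\,e^{s^2/4}\zeta(s-t)$, with $c$ such that $\E h(Y)^2=1$. Then
\[
\theta:=\E h'(Y)^2=t^2/4+O(t),
\]
and we assume that $\theta\ge1$. Let $g$ be a standard Gaussian vector in $\R^k$, and let $f=|U|h(g\cdot F)$, with $f=0$ where $U=0$. This is a Lipschitz function of $U$, so that $f\in H_0^1(\Omega)$. Since $F\cdot\partial_iF=0$, the variables $g\cdot F$ and $g\cdot\partial_iF$ are independent at each point. Hence by \eqref{polar},
\[
\E Q(f)=Q(|U|)+\theta\int|U|^2|\nabla F|^2\le\theta(\lambda-\lambda_0).
\]
Moreover $\E\mu(\{f\ne0\})\le e^{-t^2/2}a$ and $\E\|f\|^2=1$. If $Y,Y'$ are jointly normal standard variables with correlation $\rho$, expansion in Hermite polynomials gives $|\operatorname{Cov}(h(Y)^2,h(Y')^2)|\le C_t|\rho|$, where $C_t=\operatorname{Var}h(Y)^2$. By the Cauchy--Schwarz inequality,
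\[
\operatorname{Var}\|f\|^2\le C_t\Big(\iint(U(x)\cdot U(x'))^2\,dx\,dx'\Big)^{1/2}=C_tk^{-1/2}.
\]
Let $k$ be large in terms of $t$ only. By the inequalities of Markov and Chebyshev, the three conditions
\[
Q(f)\le\frac{\theta(\lambda-\lambda_0)}{1-1/t},\qquad\mu(\{f\ne0\})\le3te^{-t^2/2}a,\qquad\|f\|^2\ge1-1/t
\]
fail with probabilities at most $1-1/t$, $1/(3t)$ and $1/(3t)$ respectively. So all three hold for some $g$. With $\theta'=\theta(1-1/t)^{-2}$, the Rayleigh quotient of this $f$ is at most
\[
\lambda_0+\theta'(\lambda-\lambda_0)=\lambda\big(1+\tfrac2m(\theta'-1)\log a\big)\le\lambda a^{2(\theta'-1)/m}.
\]
The Faber--Krahn inequality for $\{f\ne0\}$ now gives $1\le3te^{-t^2/2}a^{\theta'}$. Thus $\log a\ge(t^2/2-\log(3t))/\theta'$, and the right-hand side tends to $2$ as $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Since $k\le m+1$ we have $a_k\le b_m<e^2$. If $\omega_{m,k}\ge2$ then Lemma \ref{split} gives $a_k\ge a_{\lceil k/2\rceil}+1$. As $e^{1.9}+1>e^2$, Lemma \ref{gauss} excludes this for $k\ge k_0:=2k(1.9)$. This proves iii.

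Now suppose that $\omega_{m,k}\ge n$, where $n=3$ or $n=4$, and let $k_1\ge\dots\ge k_n$ be as in Lemma \ref{split}. No $k_I$ equals $2$, for otherwise $a_k=a_{k-2}+2$ with $1\le k-2\le m-1$, contrary to Theorem \ref{th2}(i). Hence $k_{n-1}\ge3$, and
\begin{equation}\label{count}
b_m\ge a_k\ge2n-1.
\end{equation}

Let $n=3$. By \eqref{count} and \eqref{bm}, $m\ge20$. By Theorem \ref{th2}(ii), $k_1(k_1+1)\ge2m$. Since $k_1\le k-4$, it follows that $(k-3)(k-4)\ge2m$. Finally $k<k_0$ by iii, and so $m<m_0:=k_0^2/2$. This proves ii.

Let $n=4$. By \eqref{count} and \eqref{bm}, $m\ge549$. Theorem \ref{th2}(ii) applied to $k_2,k_3,k_4$ gives $k_2(k_2+1)\ge2m$. Therefore
\[
k_1\ge k_2\ge\sqrt{2m}-1\ge1.2\sqrt m\ge(7m)^{2/5}\ge\big(e(1+5m/2)\big)^{2/5}\ge N(2/5).
\]
By Lemma \ref{heat} and the concavity of $\log V$, both $a_{k_1}$ and $a_{k_2}$ are at least $b_m^{2/5}$. As $a_{k_3}+a_{k_4}\ge3$, we obtain $b_m-2b_m^{2/5}\ge3$. But $b-2b^{2/5}$ is increasing for $b\ge1$, and $e^2-2e^{4/5}<2.94$. This contradiction proves i.
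\end{proof}

\section{Proof of Theorem \ref{th3}}\label{sec4}

Write $\beta=\beta_{m,k}$, and let the integers $k_i$ be given by Lemma \ref{split} with $n=\omega_{m,k}$, so that $\sum a_{k_i}\le\beta$. We say that $k_i$ has level $l\ge1$ if $N(l-1)\le k_i<N(l)$. In that case $a_{k_i}\ge V(l-1)$ by Lemma \ref{heat}. Since $b_m\ge a_2=2$, we have $\Lambda(1)/\Lambda(0)\ge1+1/m$. The convexity of $\Lambda$ then gives
\begin{equation}\label{growth}
V(l)\ge(1+l/m)^{m/2}\ge2^{l/2},\qquad l=0,1,\dots,m.
\end{equation}

Put $A=2+1/\epsilon$ and $L=\lfloor e^{-A}m/6\rfloor$. For $1\le l\le L$ let
\[
r=\lceil\epsilon\log(23\sqrt l)\rceil,\qquad n_l=\lceil e^{2r+2}\rceil.
\]
Then $1\le r\le5l$, so that $m/(l+r)\ge e^A$. Moreover
\[
n_l\le8e^{2r}\le8e^2\cdot529\,l^\epsilon,\qquad n_l\sqrt{8l}\le e^{Ar}.
\]
We claim that fewer than $n_l$ of the $k_i$ have level $l$. If not, let $I$ consist of $n_l$ such indices. Stirling's formula gives $N(l)\le\sqrt{8l}\binom{m+l}{l}$, and hence
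\[
k_I\le n_lN(l)\le\Big(\frac m{l+r}\Big)^r\binom{m+l}{l}\le\binom{m+l+r-1}{l+r}.
\]
By Lemmas \ref{split} and \ref{heat}, the concavity of $\log V$, and \eqref{bm},
\[
n_lV(l-1)\le a_{k_I}\le V(l+r)\le b_m^{r+1}V(l-1)<e^{2r+2}V(l-1).
\]
This contradicts the definition of $n_l$, and proves the claim.

If a level $l\le L$ occurs then $2^{(l-1)/2}\le\beta$ by \eqref{growth}. Summing the bounds for $n_l$, we see that at most $C(1+\log\beta)^{1+\epsilon}$ of the $k_i$ have level at most $L$. Each remaining one has $a_{k_i}\ge V(L)\ge2^{L/2}$. So their number is at most $2^{-L/2}\beta\le2e^{-cm}\beta$, where $c=e^{-A}(\log2)/12$.\qed

\section{Appendix}\label{sec5}

The following is a local form of the classical Phragm\'en--Lindel\"of theorem for subharmonic functions in a half-space. We give a proof because no continuity is assumed.

\begin{lemma}\label{blow}
Let $f\in H^1(\R^m)$ be non-negative, bounded and compactly supported. Suppose that $f=0$ almost everywhere in $\{x_m<0\}$, and that $-\Delta f\le\lambda f$ in $\R^m$. Then there is $\alpha\ge0$ such that $f_r(x)=f(rx)/r$ converges to $\alpha x_m^+$ as $r\to0$, in $L^2_{\rm loc}$ and weakly in $H^1_{\rm loc}$.
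\end{lemma}

\begin{proof}
The distribution $\xi=\Delta f+\lambda f$ is a finite non-negative measure. Let $\mathcal G$ be the Green operator of the half-space $\{x_m>0\}$, and let $P(y)=c_my_m|y|^{-m}$ be its Poisson kernel at the origin. We extend $P$ and the functions $\mathcal G\zeta$ by zero to $\{y_m\le0\}$. Let $\zeta\ge0$ be a non-zero smooth function with compact support in the half-space. Then $\mathcal G\zeta$ is Lipschitz. Since $f$ has zero trace on $\{x_m=0\}$,
\begin{equation}\label{riesz}
\int f\zeta=\int\nabla f\cdot\nabla\mathcal G\zeta=\lambda\int f\,\mathcal G\zeta-\int\mathcal G\zeta\,d\xi.
\end{equation}
In particular $f\le\lambda\mathcal Gf\le Cx_m^+$. So the $f_r$ are locally uniformly bounded, and by Caccioppoli's inequality they are bounded in $H^1_{\rm loc}$.

Put $g_r(y)=r^{1-m}(\mathcal G\zeta)(y/r)$. The explicit formula for the Green function shows that $0\le g_r\le CP$, and that $g_r\to P\int x_m\zeta$ pointwise. Applying \eqref{riesz} to $\zeta(\cdot/r)$ gives
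\[
0\le\int f_r\zeta=\lambda\int fg_r-\int g_r\,d\xi.
\]
By Fatou's lemma $\int P\,d\xi\le\lambda\int fP<\infty$. Dominated convergence now shows that $\int f_r\zeta\to\alpha\int x_m\zeta$, where $\alpha=\lambda\int fP-\int P\,d\xi$. This identifies the weak limit in $H^1_{\rm loc}$, and Rellich's theorem gives the convergence in $L^2_{\rm loc}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} H. W. Alt, L. A. Caffarelli, Existence and regularity for a minimum problem with free boundary, J. Reine Angew. Math. \textbf{325} (1981), 105--144.
\bibitem{BI} M. van den Berg, M. Iversen, On the minimization of Dirichlet eigenvalues of the Laplace operator, J. Geom. Anal. \textbf{23} (2013), 660--676.
\bibitem{BLL} H. J. Brascamp, E. H. Lieb, J. M. Luttinger, A general rearrangement inequality for multiple integrals, J. Funct. Anal. \textbf{17} (1974), 227--237.
\bibitem{B} D. Bucur, Minimization of the $k$-th eigenvalue of the Dirichlet Laplacian, Arch. Ration. Mech. Anal. \textbf{206} (2012), 1073--1083.
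\bibitem{BMPV} D. Bucur, D. Mazzoleni, A. Pratelli, B. Velichkov, Lipschitz regularity of the eigenfunctions on optimal domains, Arch. Ration. Mech. Anal. \textbf{216} (2015), 117--151.
\bibitem{CE} B. Colbois, A. El Soufi, Extremal eigenvalues of the Laplacian on Euclidean domains and closed surfaces, Math. Z. \textbf{278} (2014), 529--546.
\bibitem{DV} G. De Philippis, B. Velichkov, Existence and regularity of minimizers for some spectral functionals with perimeter constraint, Appl. Math. Optim. \textbf{69} (2014), 199--231.
\bibitem{E} \'A. Elbert, Concavity of the zeros of Bessel functions, Studia Sci. Math. Hungar. \textbf{12} (1977), 81--88.
\bibitem{EL} \'A. Elbert, A. Laforgia, On the square of the zeros of Bessel functions, SIAM J. Math. Anal. \textbf{15} (1984), 206--212.
\bibitem{H} A. Henrot, \emph{Extremum Problems for Eigenvalues of Elliptic Operators}, Birkh\"auser, Basel, 2006.
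\bibitem{J} Z. Ji, On P\'olya's conjecture and the optimization of Neumann eigenvalues, arXiv:2612.21744.
\bibitem{KL} D. Kriventsov, F. Lin, Regularity for shape optimizers: the degenerate case, Comm. Pure Appl. Math. \textbf{72} (2019), 1678--1721.
\bibitem{LOT} J. R. Lee, S. Oveis Gharan, L. Trevisan, Multi-way spectral partitioning and higher-order Cheeger inequalities, J. ACM \textbf{61} (2014), Art. 37.
\bibitem{Lo} O. Lopes, Radial symmetry of minimizers for some translation and rotation invariant functionals, J. Differential Equations \textbf{124} (1996), 378--388.
\bibitem{LRTV} A. Louis, P. Raghavendra, P. Tetali, S. Vempala, Many sparse cuts via higher eigenvalues, Proc. STOC 2012, 1131--1140.
\bibitem{Lu} J. M. Luttinger, Generalized isoperimetric inequalities, J. Math. Phys. \textbf{14} (1973), 586--593.
\bibitem{M} M. Mari\c{s}, On the symmetry of minimizers, Arch. Ration. Mech. Anal. \textbf{192} (2009), 311--330.
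\bibitem{MP} D. Mazzoleni, A. Pratelli, Existence of minimizers for spectral problems, J. Math. Pures Appl. \textbf{100} (2013), 433--453.
\bibitem{T} C. J. Thompson, On the ratio of consecutive eigenvalues in $n$-dimensions, Stud. Appl. Math. \textbf{48} (1969), 281--283.
\bibitem{WK} S. A. Wolf, J. B. Keller, Range of the first two eigenvalues of the Laplacian, Proc. Roy. Soc. London Ser. A \textbf{447} (1994), 397--412.
\end{thebibliography}

\end{document}
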